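# A short proof that bangles, bracelets and bands are bases of orbifold cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Tumarkin proved that bangles, bracelets and bands form bases of the cluster algebra with principal coefficients of an unpunctured orbifold with at least two marked points. We give a short direct proof by $2\times2$ linear algebra on the universal cover. It needs no unfoldings, tropical duality or sign-coherence, and it does not assume the theorem for surfaces. A brief extra argument covers orbifolds with one marked point.

## 1. Introduction

Let $\mathcal A$ be the cluster algebra of an unpunctured orbifold, with principal coefficients $y_1,\dots,y_n$ at an arbitrary triangulation $T$. As in [FT], all orbifold points have weight $1/2$. As in [FT, MSW], the ground ring is $R=\mathbb{ZP}=\mathbb Z[y_1^{\pm1},\dots,y_n^{\pm1}]$.

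**Theorem 1** ([FT, Theorem 1.1]). *If there are at least two marked points, then the bangles $\mathcal B^\circ$, the bracelets $\mathcal B$ and the bands $\mathcal B^\sigma$ are $R$-bases of $\mathcal A$.*

**Earlier work.** For surfaces, the bangle and bracelet bases are due to Musiker, Schiffler and Williams [MSW], building on Fock and Goncharov [FG1]. Their proof uses skein relations with coefficients [MW] and lattices of matchings of snake and band graphs. Bands were introduced by D. Thurston [Th].

The proof in [FT] reduces orbifolds to surfaces. It constructs a suitable finite branched cover (an unfolding) for each closed curve, develops orbifold skein relations, and imports the main steps of [MSW]. For linear independence it also uses tropical duality [NZ], sign-coherence, and the classification of orbifold laminations [FeST]. The case of one marked point was settled by snake graph calculus in [CLS] and [CT].

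For surfaces, the three bases have since been identified with the generic, theta and common triangular bases (see [GLW, MQ, QS]). Using stated skein theory, Huang and Wang [HW] recently identified generalized quantum cluster algebras of unpunctured orbifolds, with boundary coefficients, with skein algebras. We know of no proof of Theorem 1 itself other than that of [FT].

**What is new.** Our contribution is the proof, which takes up Sections 3–6 and replaces the arguments of both [FT] and [MSW]. There are four simplifications.

1. On the universal cover a pending arc is an ordinary edge. No unfolding has to be found, and there are no special orbifold skein relations.
2. A basis stays a basis when its elements are multiplied by units. So we never compute a sign or a coefficient in a skein relation.
3. All loops lie in $\mathcal A$ for one reason: they are traces of matrices that preserve a free $\mathcal A$-module.
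4. Linear independence follows by putting $y=0$ and counting corners.

From the literature we take only the set-up recalled in Section 2: the labelling of cluster variables by arcs, the mutation rules, and the matrix form of the definition of the loop elements.

Several ideas are borrowed. The model by vectors and cross-ratios, and the recovery of curves from corner counts, go back to Penner, W. Thurston, and Fock and Goncharov (see [FG1, FG2]). Deriving skein relations from matrix identities is classical (see [MW]), and comparing leading terms is as in [FZ, MSW]. Section 5 adapts the "simple Wilson lines" of Ishibashi, Oya and Shen [IOS]. We prove what we need of each.

**Notation.** We write $a\doteq b$ if $a=ub$ for a unit $u$ of $R$, that is, a signed Laurent monomial in the $y_i$. For tuples and matrices, the same $u$ must serve for all entries.

## 2. Definitions

### 2.1. Curves

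Let $S$ be a compact connected oriented surface with nonempty boundary. Let $M\subset\partial S$ be a finite set of marked points meeting every boundary component. It cuts $\partial S$ into $|M|$ *boundary segments*. Let $Q$ be a finite, possibly empty, set of interior orbifold points. As usual we exclude the digon without orbifold points and the monogon with at most one.

Curves lie in $S\setminus Q$ and are deformed there. An *arc* is a simple curve with ends in $M$, possibly equal, that is not homotopic to a point or to a boundary segment. A *loop* is a simple closed curve that does not bound a disc containing at most one point of $Q$. Both are taken up to isotopy.

As in [FT, Remark 5.7 and proof of Lemma 7.1], we identify a pending arc (from $M$ to $Q$) with the arc surrounding it. Likewise we identify a semi-closed loop (joining two points of $Q$) with the loop surrounding it. A *multicurve* is a finite multiset of arcs and loops that can be drawn without crossings. Multicurves are the $\mathcal C^\circ$-compatible collections of [FT].

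### 2.2. The universal cover

A *triangulation* is a maximal set of distinct non-crossing arcs. In a triangulation, and only there, we draw pending arcs as segments ending in $Q$. It then cuts $S$ into triangles. A pending arc opens up into a single *folded* side, whose midpoint is the orbifold point.

Start with one triangle. Across each non-boundary side attach a new copy of the triangle that lies across it in $S$. For a folded side this is the same triangle, given a half-turn. Repeating this gives a polygon $\widetilde S$, usually infinite, whose dual graph is a tree.

This polygon is the universal orbifold cover, so every triangulation lifts to it. The deck group $\Gamma$ preserves orientation and acts freely on triangles and on vertices. Only points over $Q$ have nontrivial stabilizers, and these are generated by half-turns.

### 2.3. The cluster algebra

Lift an arc $k$ of a triangulation to the diagonal $pr$ of a quadrilateral $pqrs$, listed counterclockwise. The exchange matrix is
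$$
b_{jk}=\#\{\text{lifts of } j \text{ among } pq,\ rs\}-\#\{\text{lifts of } j \text{ among } qr,\ sp\}.
$$
The opposite sign convention amounts to reversing the orientation of $S$. Adjacent sides of the quadrilateral never lie over the same arc, since a deck transformation taking one to the other would fix a vertex or a triangle. So there is no cancellation in $b_{jk}$.

By [FeST] ([FoST] if $Q=\emptyset$), flips connect all triangulations and correspond to mutations, and this labels the cluster variables $x_\gamma$ by the arcs $\gamma$. They generate $\mathcal A$ as an $R$-algebra inside $\mathcal F=\mathbb Q(x_k,y_k:k\in T)$. An edge $e=pq$ of $\widetilde S$ carries the variables $x_e=x_{pq}$ and $y_e$ of the arc below it. For boundary edges both are $1$.

In each seed put $\hat y_k=y_k\prod_j x_j^{b_{jk}}$, using the data of that seed. The exchange relation at $k$ and [FZ, Proposition 3.9] give
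$$
x_kx_k'\doteq x_{qr}x_{sp}(1+\hat y_k), \tag{1}
$$
$$
\hat y_k'=\hat y_k^{-1},\qquad
\hat y_j'=\hat y_j\,(1+\hat y_k)^{[-b_{kj}]_+}\,(1+\hat y_k^{-1})^{-[b_{kj}]_+}\quad(j\ne k), \tag{2}
$$
where $[b]_+=\max(b,0)$. For a pending arc, opposite sides of the quadrilateral carry the same variable. So (1) is then the weight $1/2$ relation $xx'=a^2+b^2$, with coefficients.

### 2.4. Loop elements and the three families

Let $C$ be a multicurve. Slide the ends of its arcs a little along $\partial S$, in the direction that keeps $S$ on the left, so that its curves become disjoint. Then isotope them, without moving ends across $M$, to cross $T$ as few times as possible. We call this *normal position*. The triangles cut the curves into *pieces*.

Every piece joins two different sides of its triangle. Otherwise an innermost offending piece has two neighbouring ends on one side. If that side is on the boundary, the piece comes from a contractible arc. If the side is folded and its midpoint lies between the two ends, the piece closes up around one orbifold point. Neither is allowed. In all other cases, pushing the piece across the side lowers the number of crossings.

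Orient a curve $\gamma$ of $C$. A piece entering through $e$ and leaving through $e'$ *turns right* or *left* according as the corner between $e$ and $e'$ is on its right or left. With $f$ the third side, give it the matrix
$$
\frac1{x_e}\begin{pmatrix}x_e&0\\ x_f&x_{e'}y_e\end{pmatrix}\ \ \text{(right)},
\qquad
\frac1{x_e}\begin{pmatrix}x_{e'}&x_fy_e\\ 0&x_ey_e\end{pmatrix}\ \ \text{(left)}. \tag{3}
$$
If the successive pieces have matrices $A_1,\dots,A_N$, put $W(\gamma)=A_N\cdots A_1$. The element of a loop $\ell$ is
$$
x_\ell=\operatorname{tr}W(\ell).
$$

This is the element used in [FT]. On a surface, the trace is the transfer-matrix form of the sum over good matchings of the band graph; see [MW, §5], up to diagonal changes of basis that do not affect the trace. On an orbifold, [FT, §5.4] takes that sum for a lift of $\ell$ to a surface and identifies variables lying over the same arc. The lift has the same turns and labels as $\ell$, so the result is $\operatorname{tr}W(\ell)$.

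The set $\mathcal B^\circ$ consists of the products $x_C=\prod_{\gamma\in C}x_\gamma$ over all multicurves $C$. To get $\mathcal B$ or $\mathcal B^\sigma$, one replaces the factor $x_\ell^k$ of each loop of multiplicity $k\ge1$ by a Chebyshev polynomial in $x_\ell$. These polynomials are monic of degree $k$ over $R$, so the change is unitriangular for inclusion of multisets. **It therefore suffices to prove Theorem 1 for $\mathcal B^\circ$.**

## 3. Arcs are determinants and loops are traces

Lift $T$ to $\widetilde S$. We attach to each triangle $\Delta=pqr$ three vectors in $\mathcal F^2$ satisfying
$$
x_{qr}v_p^\Delta+x_{rp}v_q^\Delta+x_{pq}v_r^\Delta=0. \tag{4}
$$
When one passes from $\Delta$ to $\Delta'$ across an edge $e$ with right end $r$ and left end $l$, we require
$$
(v_r^{\Delta'},\,v_l^{\Delta'})\doteq(v_r^\Delta,\,-y_ev_l^\Delta). \tag{5}
$$
Crossing back exchanges right and left, and gives an equivalent condition.

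Start in one triangle $\Delta_0=pqr$ with a solution of (4) having $\det(v_p^{\Delta_0},v_q^{\Delta_0})=x_{pq}$. In each new triangle, (5) gives two vectors and (4) gives the third. Since the dual graph is a tree, the triples exist, and the first determines each of the others up to a unit.

By (5), the vectors at a vertex $p$ agree up to units. Choose one, call it $v_p$, and write $[pq]=\det(v_p,v_q)$. By (4), the ratio $\det(v_p^\Delta,v_q^\Delta)/x_{pq}$ is unchanged by cyclic permutation of $p,q,r$. Spreading out from $\Delta_0$, we get $[pq]\doteq x_{pq}$ for every edge.

For $g\in\Gamma$, the triples of $\Delta_0$ and $g\Delta_0$ satisfy the same relation (4). So a unique matrix $\rho(g)$ takes the first to the second. By the uniqueness above, it takes the triple of every $\Delta$ to that of $g\Delta$, up to a unit. Hence
$$
\rho(g)v_p\doteq v_{gp},\qquad \rho(gh)\doteq\rho(g)\rho(h),\qquad \det\rho(g)\doteq1. \tag{6}
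$$

**Proposition 2.**

(a) *If an arc $\gamma$ has a lift with ends $p,q$, then $x_\gamma\doteq[pq]\doteq W(\gamma)_{11}$.*

(b) *If a loop $\ell$ lifts to a path from $z$ to $gz$, then $x_\ell\doteq\operatorname{tr}\rho(g)$.*

*Proof. Cluster variables.* For the diagonal $pr$ of a counterclockwise quadrilateral $pqrs$, consider the cross-ratio
$$
Y=-\frac{[pq]}{[qr]}\cdot\frac{[rs]}{[sp]}.
$$
It has one factor for each adjacent triangle, and rescaling the vectors does not change it. We claim that in every triangulation $[pq]\doteq x_{pq}$ for all edges, and $Y=\hat y_k$ for all lifts of each arc $k$.

For $T$ only the second statement remains. Use the vectors of the triangle $pqr$ at $p,q,r$, and that of $rsp$ at $s$. Then (4) and (5) show that the two factors are $x_{pq}/x_{qr}$ and $-y_kx_{rs}/x_{sp}$. So $Y=\hat y_k$.

Now assume the claim for some triangulation and flip $k$. This flips all lifts of $k$, and their quadrilaterals do not overlap. The Plücker identity gives
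$$
[pr][qs]=[qr][ps](1+Y)=[pq][rs](1+Y^{-1}).
$$
Comparing with (1) gives $[qs]\doteq x_k'$. The cross-ratios change as follows.

- The new diagonal has cross-ratio $Y^{-1}$.
- The factor $[qr]/[rp]$ of the side $pq$ becomes $[qs]/[sp]$. It is multiplied by $1+Y$.
- The factor $[rp]/[pq]$ of the side $qr$ becomes $[rs]/[sq]$. It is divided by $1+Y^{-1}$.

The sides $rs$ and $sp$ behave like $pq$ and $qr$. So a cross-ratio is multiplied by $1+\hat y_k$ for each lift of $k$ in its denominator, and divided by $1+\hat y_k^{-1}$ for each in its numerator. This is (2). The claim follows, and with it $x_\gamma\doteq[pq]$.

*Matrix products.* Lift a curve in normal position. Let it meet the edges $e_0,\dots,e_N$, with right ends $r_i$ and left ends $l_i$. Let $F_i$ be the matrix with rows $v_{r_i},-v_{l_i}$, taken from the triangle just before $e_i$. If $e_0$ is a boundary edge, let $F_0$ instead have rows $v_{r_0},v_{l_0}$, taken from the first triangle.

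Consider the $i$th piece, entering its triangle through $e=rl$, and let $w$ be the third vertex. By (5), the vectors $v_r,v_l$ of this triangle are the rows of $\operatorname{diag}(1,y_e)F_{i-1}$, up to a common unit. By (4),
$$
-v_w=(x_{lw}v_r+x_{rw}v_l)/x_e .
$$
The rows of $F_i$ are $v_r,-v_w$ for a right turn and $v_w,-v_l$ for a left turn. In both cases $F_i\doteq A_iF_{i-1}$. Thus $F_N\doteq WF_0$.

For a loop, $F_N\doteq F_0\,\rho(g)^{\mathsf T}$, which gives (b). For an arc, the first row reads $v_{r_N}\doteq W_{11}v_{r_0}+W_{12}v_{l_0}$, so $[l_0r_N]\doteq W_{11}$. By our choice of sliding direction, $l_0$ and $r_N$ are the ends of a lift of the arc. ∎

## 4. Spanning

Give every curve, simple or not, a *value*. If it has ends in $M$ and lifts to a path from $p$ to $q$, its value is $[pq]$. If it is closed and lifts to a path from $z$ to $gz$, its value is $\operatorname{tr}\rho(g)$. By (6) and $\operatorname{tr}G^{-1}=\operatorname{tr}G/\det G$, the value depends, up to a unit, only on the unoriented homotopy class.

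By Proposition 2, an arc or loop $\gamma$ has value $x_\gamma$. The remaining simple curves have values in $R$:

- a contractible curve has value $0$ if it has ends, and $2$ if it is closed;
- a curve homotopic to a boundary segment has value $1$;
- a circle around one orbifold point has value $0$, because its half-turn swaps the ends $p,q$ of an edge and so acts antidiagonally in the basis $v_p,v_q$.

In particular,
$$
\text{every simple curve with ends in } M \text{ has its value in } \mathcal A. \tag{7}
$$

A *diagram* $D$ is a finite collection of curves whose interiors meet only in finitely many transverse double points. Its value $\langle D\rangle$ is the product of the values of its curves.

**Lemma 3.** *If $D'$ and $D''$ are the two smoothings of a crossing of $D$, then $\langle D\rangle=u'\langle D'\rangle+u''\langle D''\rangle$ for some units $u',u''$.*

*Proof.* In at least one of the three diagrams, the two strands at this place belong to different curves. Indeed, for a self-crossing take the smoothing that respects an orientation. The other two diagrams come from reconnecting these two curves.

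Lift both curves from one point over the crossing. A curve with ends gives a pair of vertices, $p,q$ or $r,s$. A closed curve gives a matrix, $G=\rho(g)$ or $H=\rho(h)$. Omitting the unaffected curves, the values of the three diagrams are, up to units, the three terms of one of the identities
$$
\begin{aligned}
[pq]\,[rs]&=[pr][qs]-[ps][qr],\\
[pq]\operatorname{tr}G&=\det(v_p,Gv_q)+\det G\cdot\det(v_p,G^{-1}v_q),\\
\operatorname{tr}H\operatorname{tr}G&=\operatorname{tr}(HG)+\det G\cdot\operatorname{tr}(HG^{-1}).
\end{aligned}
$$
The first is the Plücker identity. The others follow from $G+(\det G)G^{-1}=(\operatorname{tr}G)I$. ∎

A product of cluster variables is the value of a diagram. By Lemma 3 it is an $R$-linear combination of values of diagrams without crossings. Each of these is an $R$-multiple of some $x_C$. Hence **$\mathcal A$ lies in the $R$-span of $\mathcal B^\circ$.**

## 5. Loops lie in the cluster algebra

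For a boundary edge $\beta=pq$ of $\widetilde S$, put
$$
\Lambda_\beta=\mathcal Av_p+\mathcal Av_q\subset\mathcal F^2 .
$$
This is a free $\mathcal A$-module of rank two, and $\rho(g)\Lambda_\beta=\Lambda_{g\beta}$.

**Lemma 4.** *Suppose a simple path joins interior points of two different boundary segments of $S$, and lifts to a path from $\beta$ to $\beta'$. Then $\Lambda_\beta=\Lambda_{\beta'}$.*

*Proof.* Write $\beta=pq$ and $\beta'=p'q'$. Slide each end of the path to either end of its segment. The segments are different, so all four resulting curves are simple. By (7), the determinants $[pp'],[pq'],[qp'],[qq']$ lie in $\mathcal A$. Since $[pq]$ and $[p'q']$ are units, Cramer's rule gives both inclusions. ∎

Glue the triangles of $T$ along a spanning tree of its dual graph, and lift the result to a polygon $P\subset\widetilde S$. The interior of $P$ embeds in $S\setminus Q$, and the translates of $P$ tile $\widetilde S$. So $\Gamma$ is generated by the elements $g\neq1$ for which $gP$ shares a side with $P$.

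As $|M|\ge2$, the polygon $P$ has two sides $\beta_0,\beta_1$ over different boundary segments. Choose interior points $z_i\in\beta_i$. Lemma 4, applied to a chord of $P$, gives $\Lambda_{\beta_0}=\Lambda_{\beta_1}$. Call this module $\Lambda$.

Let $g$ be one of the generators. Take a point $z$, not over $Q$, inside the common side of $P$ and $gP$. Then $z_0,z_1,z,g^{-1}z$ are four distinct points of $\partial P$. Only one of the three pairings of four points on a circle forces a crossing. So, after exchanging the indices $0$ and $1$ if necessary, there are disjoint chords of $P$ from $z_0$ to $z$ and from $g^{-1}z$ to $z_1$.

These chords project to one simple path, which lifts to a path from $\beta_0$ to $g\beta_1$. By Lemma 4,
$$
\Lambda=\Lambda_{\beta_0}=\Lambda_{g\beta_1}=\rho(g)\Lambda .
$$
By (6), this then holds for all $g\in\Gamma$. In a basis of $\Lambda$, every $\rho(g)$ has entries in $\mathcal A$, so its trace lies in $\mathcal A$. By Proposition 2(b), **$\mathcal B^\circ\subset\mathcal A$.**

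## 6. Linear independence

Put each multicurve $C$ in normal position. By Proposition 2,
$$
x_C\doteq X_C:=\prod_{\text{arcs }\gamma\in C}W(\gamma)_{11}\prod_{\text{loops }\ell\in C}\operatorname{tr}W(\ell),
$$
and $X_C$ is a polynomial in the $y_k$. Setting all $y_k=0$ kills the second column of each matrix (3), except that of the first matrix of an arc, which does not affect $W_{11}$. So only the product of the upper left entries survives:
$$
m_C:=X_C|_{y=0}=\prod_{\text{left turns}}x_{e'}/x_e .
$$

**Lemma 5.** *The monomial $m_C$ determines $C$.*

*Proof.* For a corner $c$ of a triangle, let $n_c$ be the number of pieces cutting it off. Name its sides $c^-$ and $c^+$ so that a left turn at $c$ goes from $c^-$ to $c^+$. Along each curve, the product of $x_{e'}/x_e$ over all pieces telescopes to $1$. So $m_C$ also equals the product of $x_e/x_{e'}$ over the right turns, and
$$
m_C^2=\prod_c\,(x_{c^+}/x_{c^-})^{n_c}.
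$$

The corners at a marked point form a row, running from boundary to boundary. Let $c,d$ be consecutive in it, with $c^+=k=d^-$.

- If $k$ is pending, no other corner touches $k$. The exponent of $x_k$ in $m_C^2$ is then $n_c-n_d$.
- Otherwise there is a second such pair $c',d'$ at the other end of $k$. Counting the crossings of $k$ from its two sides gives $n_c+n_{d'}=n_d+n_{c'}$. The exponent is then $(n_c-n_d)+(n_{c'}-n_{d'})=2(n_c-n_d)$.

Thus $m_C$ determines all differences within each row.

The minimum of the $n_c$ in each row is $0$. Otherwise the innermost pieces would join into a curve cutting off just that marked point. Sliding it back would give a boundary segment, which is not an arc. So $m_C$ determines every $n_c$.

The numbers $n_c$ determine the disjoint pieces in each triangle. The gluing is forced by the order of their ends along each side; on a folded side, the ends are paired symmetrically about the midpoint. Sliding the boundary ends back recovers $C$. ∎

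Suppose $\sum a_CX_C=0$ with $a_C\in R$ not all zero. Let $d$ be the least total $y$-degree of a term of any $a_C$, and let $a_C^{(d)}$ be the part of $a_C$ of degree $d$. The part of the relation of degree $d$ is $\sum a_C^{(d)}m_C=0$. The $m_C$ are distinct Laurent monomials in the $x_k$, so every $a_C^{(d)}$ vanishes, a contradiction.

Hence **the $x_C$ are linearly independent over $R$.** With Sections 4 and 5, this proves Theorem 1. ∎

## 7. Complement: one marked point

This section is not needed for Theorem 1. It recovers the basis theorems of [CLS] and [CT] for principal coefficients over $R$. We do not address the refinement in [CT] that avoids inverting the $y_i$.

**Theorem 6.** *Theorem 1 also holds when $|M|=1$.*

*Proof.* Only Section 5 used $|M|\ge2$. Let $\beta$ be the boundary side of $P$.

Consider a simple path $\alpha$ with both ends inside the boundary segment, lifting to a path from $\beta$ to $g\beta$. Write $\beta=pq$, so that along the segment the order is $p$, start of $\alpha$, end of $\alpha$, $q$. Three of the four ways to slide the ends give simple curves $\alpha_{pq},\alpha_{qq},\alpha_{pp}$. In the basis $v_p,v_q$,
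$$
\rho(g)=\begin{pmatrix}t-a&b\\ c&a\end{pmatrix},\qquad
a\doteq[p,gq],\quad b\doteq[q,gq],\quad c\doteq[p,gp],
$$
and $a,b,c\in\mathcal A$ by (7). The trace $t$ is the value of the simple closed curve $\ell$ obtained by closing up $\alpha$ along the segment. It can be drawn disjoint from $\alpha_{pq}$.

First let $\mu$ be a non-separating loop, and choose $\alpha$ crossing it exactly once. Since $\det\rho(g)=ta-a^2-bc$ is a unit,
$$
x_\mu\doteq x_\mu ta-(x_\mu a)a-(x_\mu b)c .
$$
The diagrams $\mu\cup\ell\cup\alpha_{pq}$, $\mu\cup\alpha_{pq}$ and $\mu\cup\alpha_{qq}$ have two, one and one crossings respectively. Each smoothing merges two components, so every complete smoothing is a single simple curve with ends in $M$. By Lemma 3 and (7), $x_\mu\in\mathcal A$.

Now let $g$ be a generator from Section 5. Build $\alpha$ from two chords as there, with both $z_0$ and $z_1$ on $\beta$. If the common side of $P$ and $gP$ is folded, then $g$ is a half-turn and $t=0$. Otherwise $\ell$ crosses the arc below that side exactly once. That arc is a closed curve because $|M|=1$, so $\ell$ is non-separating and $t\in\mathcal A$.

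In both cases $\rho(g)$ has entries in $\mathcal A$ and unit determinant. So $\rho(g)\Lambda_\beta=\Lambda_\beta$, and we conclude as in Section 5. ∎

## References

[CLS] İ. Çanakçı, K. Lee, R. Schiffler, *On cluster algebras from unpunctured surfaces with one marked point*, Proc. Amer. Math. Soc. Ser. B 2 (2015), 35–49.

[CT] İ. Çanakçı, P. Tumarkin, *Bases for cluster algebras from orbifolds with one marked point*, arXiv:1711.00446.

[FeST] A. Felikson, M. Shapiro, P. Tumarkin, *Cluster algebras and triangulated orbifolds*, Adv. Math. 231 (2012), 2953–3002.

[FT] A. Felikson, P. Tumarkin, *Bases for cluster algebras from orbifolds*, arXiv:1511.08023.

[FG1] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006), 1–211.

[FG2] V. Fock, A. Goncharov, *Dual Teichmüller and lamination spaces*, in Handbook of Teichmüller Theory I, EMS, 2007, 647–684.

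[FoST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008), 83–146.

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007), 112–164.

[GLW] C. Geiß, D. Labardini-Fragoso, J. Wilson, *Bangle functions are the generic basis for cluster algebras from punctured surfaces with boundary*, arXiv:2310.03306.

[HW] M. Huang, Z. Wang, *Generalized quantum cluster structure of reduced Lê–Roger–Yang skein algebras and their Frobenius maps*, arXiv:2610.04823.

[IOS] T. Ishibashi, H. Oya, L. Shen, *$\mathscr A=\mathscr U$ for cluster algebras from moduli spaces of $G$-local systems*, arXiv:2202.03168.

[MQ] T. Mandel, F. Qin, *Bracelets bases are theta bases*, arXiv:2301.11101.

[MSW] G. Musiker, R. Schiffler, L. Williams, *Bases for cluster algebras from surfaces*, Compos. Math. 149 (2013), 217–263.

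[MW] G. Musiker, L. Williams, *Matrix formulae and skein relations for cluster algebras from surfaces*, Int. Math. Res. Not. (2013), 2891–2944.

[NZ] T. Nakanishi, A. Zelevinsky, *On tropical dualities in cluster algebras*, Contemp. Math. 565 (2012), 217–226.

[QS] F. Qin, C. Shen, *Band bases as common triangular bases in cluster algebras from surfaces*, arXiv:2606.02164.

[Th] D. Thurston, *Positive basis for surface skein algebras*, Proc. Natl. Acad. Sci. USA 111 (2014), 9725–9732.
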